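\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\db}{\bar\partial}
\newcommand{\Part}[1]{\medskip\noindent\textbf{Part #1:}}
\newcommand{\Step}[1]{\smallskip\noindent\textit{Step #1:}}

\begin{document}

\title{Yamabe invariants of long connected sums and circle sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kobayashi's inequality bounds the Yamabe invariant of a connected sum from below. Ishida and LeBrun showed that it is an equality for certain sums of at most four 4-manifolds with negative Yamabe invariant. This article proves equality with no limit on the number of such summands. The summands are the quotients, by free anti-holomorphic involutions, of regular minimal projective surfaces with odd geometric genus. The result is deduced from the same formula for sums along circles; see Theorem \ref{thm:main}. These circle sums include irreducible 4-manifolds with fundamental group $\Z/2$ and arbitrarily negative Yamabe invariant whose universal covers admit positive scalar curvature. The main tool is a product formula for the degree of the Real Seiberg--Witten map under circle sum, stated as Proposition \ref{prop:glue}.
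\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Yamabe invariant of a closed 4-manifold $M$ is
\[
\Y(M)=\sup_{\mathcal C}\ \inf_{g\in\mathcal C}\ \mathrm{Vol}(g)^{-1/2}\int_M s_g ,
\]
where $\mathcal C$ runs over the conformal classes and $s_g$ is the scalar curvature. Kobayashi \cite{K} proved that if $\Y(X_i)\le 0$ for each $i$, then
\begin{equation}\label{eq:kob}
\Y(X_1\#\cdots\#X_m)\ \ge\ -\Big(\sum_i\Y(X_i)^2\Big)^{1/2}.
\end{equation}
LeBrun \cite{L1,L2} computed the invariant for K\"ahler surfaces of non-negative Kodaira dimension. Ishida and LeBrun \cite{IL} then showed that \eqref{eq:kob} is an equality for up to four such surfaces, subject to conditions on their Betti numbers; see also \cite{IS}. The limit of four is inherent in their method, because the Bauer--Furuta invariant of a longer sum vanishes \cite{B}; compare \cite{FKM}. Ishida, Matsuo and Nakamura \cite{IMN} reached sums of any length by using the $\mathrm{Pin}^-(2)$-monopole equations, but at most one of their summands has negative Yamabe invariant.

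This leaves the problem of whether \eqref{eq:kob} can be sharp with arbitrarily many negative summands. We know of no earlier example of a 4-manifold $X$ with $\Y(X)<0$ and $\Y(\#^mX)=\sqrt m\,\Y(X)$ for all $m$. This article supplies a large class of them.

\subsection{The main theorem and a sketch of its proof}

A \emph{twisted manifold} is a closed, connected, oriented, smooth 4-manifold $X$ together with a connected double cover $\tilde X\to X$. An embedded circle in $X$ is \emph{odd} if its preimage in $\tilde X$ is connected.

Let $X_1$ and $X_2$ be twisted manifolds, each with a chosen odd circle. Identify tubular neighborhoods of the two circles with $S^1\times B^3$, preserving the orientation in one case and reversing it in the other. Delete their interiors and glue the two copies of $S^1\times S^2$ by the identity map. The double covers fit together, so the result is a twisted manifold. We call it a \emph{circle sum} and write it as $X_1\circ X_2$. A circle sum of several manifolds is obtained by repeating this operation, with any choices of circles and framings. A single manifold counts as a circle sum of one term.

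An anti-holomorphic involution $\sigma$ of a complex surface $S$ preserves the orientation. If it has no fixed points, then $S/\sigma$ is a twisted manifold with double cover $S$.

\begin{thm}\label{thm:main}
Fix $m\ge1$. For $i=1,\dots,m$, let $S_i$ be a minimal projective surface with $b_1(S_i)=0$ and odd geometric genus, and let $\sigma_i$ be a free anti-holomorphic involution of $S_i$. Set $X_i=S_i/\sigma_i$. Divide the $X_i$ into groups, form a circle sum of each group, and let $M$ be the connected sum of the results. Let $N$ be a closed, connected, oriented 4-manifold with $b^+(N)=0$. Then
\[
\Y(M\#N)\ \le\ -4\pi\Big(\sum_{i=1}^m c_1^2(S_i)\Big)^{1/2},
\]
and equality holds if $\Y(N)\ge0$. In particular, \eqref{eq:kob} is an equality for $X_1\#\cdots\#X_m$.
\end{thm}

This theorem is proved in Section \ref{sec:proof}. Here is a sketch of the argument.

The Seiberg--Witten equations on $\tilde X$ can be restricted to the configurations that the deck transformation carries to their complex conjugates. The restricted equations have no circle symmetry, and so the map that defines them can have a non-zero degree. For each $X_i$ this degree is $2$. We prove that the degree is multiplicative under circle sum. The reason is that the linearized equations on the neck $\R\times S^1\times S^2$ have no zero modes when the circle is odd. A circle sum of $m$ terms therefore has degree $2^m$, and the equations have a solution for every metric. LeBrun's curvature estimate turns this into an upper bound for the Yamabe invariant.

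A circle sum is obtained from the connected sum by surgery on a circle, and Petean and Yun \cite{PY} showed that such a surgery does not decrease a non-positive Yamabe invariant. Thus the upper bound passes to connected sums. The matching lower bound comes from K\"ahler metrics on the $S_i$.

\begin{remark}
The restricted equations are Nakamura's $\mathrm{Pin}^-(2)$-monopole equations \cite{N1,N2}. Tian and Wang \cite{TW} studied the analogous equations for real structures on almost complex manifolds. The degree as an invariant is due to Miyazawa \cite{Mi} and was developed by Baraglia \cite{Bar}; they prove that it is multiplicative under sums at fixed points of the involution. The count of solutions on $S/\sigma$ is Nakamura's \cite{N3}.

Nakamura also has an integer-valued gluing formula for connected sums \cite{N2}, which is applied in \cite{IMN} to sums of Enriques surfaces. It should be possible to combine that formula with \cite{N3} to get the case of Theorem \ref{thm:main} with no circle sums, though we have not seen this done. The proof here does not use it, and the statement for circle sums is the stronger one. Sung \cite{Su} used surgery along circles to compute Yamabe invariants in the ordinary theory.
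\end{remark}

\begin{remark}
Two recent preprints contain inequalities for long connected sums. Gromov's integral scalar curvature inequality, whose proof is announced in \cite{O}, forces $\Y(\#^mX)\to-\infty$ when $X$ has positive simplicial volume. It gives no exact values, and it says nothing when $\pi_1(X)$ is finite. Negative upper bounds for sums of certain homotopy spheres are quoted in \cite{H}. Neither is used below.

Theorem \ref{thm:main} does not decide whether \eqref{eq:kob} is sharp for five or more simply connected complex surfaces. Our method also gives nothing when the geometric genus is even, since the degree is then zero.
\end{remark}

\subsection{Irreducible examples}

Call a 4-manifold \emph{irreducible} if each of its connected sum decompositions has a homotopy sphere as one summand. The next theorem shows that circle sums are not connected sums in disguise.

\begin{thm}\label{thm:irr}
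Suppose that the surfaces $S_i$ in Theorem \ref{thm:main} are simply connected. Then every circle sum of $X_1,\dots,X_m$ is irreducible and has fundamental group $\Z/2$.
\end{thm}

This theorem is proved in Section \ref{sec:irr}.

For an example, let $S\subset\CP^4$ be the transverse intersection of the quadric $\sum z_j^2=0$ with a quartic that has real coefficients. Complex conjugation acts freely on $S$. Let $X$ denote the quotient, and let $M_m$ denote a circle sum of $m$ copies of $X$.

\begin{cor}
The following hold for these manifolds.
\begin{enumerate}
\item $\Y(\#^mX)=\Y(M_m)=-8\pi\sqrt{2m}$ for every $m\ge1$.
\item $M_m$ is irreducible. If $m\ge2$, its universal cover is diffeomorphic to $(12m-1)\CP^2\,\#\,(52m-1)\CPb$ and so admits positive scalar curvature.
\item If $m\ge4$, then $\#^mX$ has no Einstein metric, although it obeys the strict Hitchin--Thorpe inequality.
\end{enumerate}
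\end{cor}

The Yamabe invariant was known to change sign in this way under finite covers \cite{L3,Sv}, but the examples there are non-trivial connected sums.

\begin{proof}
The surface $S$ is simply connected with canonical bundle $\mathcal O(1)$. It has $c_1^2=8$, $p_g=5$, Euler characteristic $64$ and signature $-40$. Thus Theorems \ref{thm:main} and \ref{thm:irr} give (1) and the irreducibility.

Circles in a simply connected 4-manifold are unknotted. Hence the universal cover of $M_m$ is the connected sum of $m$ copies of $S$ and $m-1$ bundles over $S^2$ with fiber $S^2$. By Rokhlin's theorem $S$ is not spin, so each bundle can be replaced by $\CP^2\#\CPb$; see \cite{W}. Mandelbaum and Moishezon \cite{MM} proved that the connected sum of a complete intersection surface with $\CP^2$ is a connected sum of copies of $\CP^2$ and $\CPb$. Apply this $m$ times to get (2).

The manifold $\#^mX$ has $2e+3\tau=4$ and $\tau<0$, with $e$ the Euler characteristic and $\tau$ the signature. An Einstein metric on it has constant negative scalar curvature, and so $\int s^2\ge128\pi^2m$ by (1). But then
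\[
4=\frac1{4\pi^2}\int\Big(2|W^+|^2+\frac{s^2}{24}\Big)\ge\frac{4m}3 ,
\]
where $W^+$ is the self-dual Weyl curvature. This proves (3).
\end{proof}

\subsection{Notation and conventions}

\begin{enumerate}
\item The symbol $c_0$ stands for a number larger than $1$ that depends neither on the length of a neck nor on the sections being estimated. It need not be the same number from one line to the next.
\item We write $s^-=\max(-s,0)$, $\ \I(M)=\max(-\Y(M),0)^2$, and $\Delta=d^*d$.
\item On a twisted manifold, $\sigma$ is the deck transformation, and $\ell$ and $\Z_\ell$ are the associated local systems with fibers $\R$ and $\Z$. Forms with values in $\ell$ are identified with anti-invariant forms on $\tilde X$. Intersection numbers are computed on $X$, and $b^+_\ell$ is the positive index of the intersection form on $H^2(X;\ell)$.
\item A twisted manifold is \emph{admissible} if $H^1(X;\ell)=0$.
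\item The manifolds $S^1\times S^2$, $S^1\times B^3$ and $S^1\times S^3$ always carry the connected double cover of the $S^1$ factor. Their cohomology with coefficients in $\ell$ vanishes, and so does their second cohomology with coefficients in $\Z_\ell$.
\end{enumerate}

\section{Elements of Real Seiberg--Witten theory}

This section sets up the equations and defines the degree. The material is adapted from \cite{N1,N2,Mi,Bar}, and the conventions for the ordinary equations are those of \cite{Mo}.

\subsection{The equations}

Fix an admissible twisted manifold $X$ and a Riemannian metric on it.

\Part{1} A \emph{Real spin$^c$ structure} $\s$ is a spin$^c$ structure $(\mathbb S^\pm,\rho)$ on $\tilde X$ together with an anti-linear, isometric involution of $\mathbb S^\pm$ that covers $\sigma$ and intertwines Clifford multiplication by $v$ and by $\sigma_*v$. These are Nakamura's $\mathrm{Spin}^{c_-}$ structures. When they exist, their isomorphism classes form a torsor over $H^2(X;\Z_\ell)$, and $S^1\times S^3$ has one; see \cite[Section 2]{N2}.

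The word spinor will always mean one that is fixed by the involution. Spinors are then the sections of real vector bundles over $X$. Fix a unitary connection $A_0$ on $\det\mathbb S^+$ that the involution preserves. The others are $A=A_0+2a$ with $a$ an $i\ell$-valued 1-form. The form $\frac i{2\pi}F_A$ defines a class $c(\s)\in H^2(X;\ell)$.

\Part{2} For a positive spinor $\phi$, set $q(\phi)=\rho^{-1}(\phi\phi^*-\frac12|\phi|^2)$. This is an $i\ell$-valued self-dual form with $|q(\phi)|^2=\frac18|\phi|^4$. Let $E$ be the space of pairs $x=(a,\phi)$ of Sobolev class $L^2_5$, and define
\begin{equation}\label{eq:mu}
\mu(a,\phi)=\big(d^*a,\ F_{A_0}^++2d^+a-q(\phi),\ D_{A_0}\phi+\rho(a)\phi\big).
\end{equation}
This takes values in the corresponding space $F$ of $L^2_4$ sections. Write $P=d^*\oplus2d^+$ and $L=P\oplus D_{A_0}$. Then $\mu=L+Q+(0,F_{A_0}^+,0)$ with $Q$ pointwise quadratic. The map $Q\colon E\to F$ is compact, and $P$ is injective because $X$ is admissible. The real index of $D_{A_0}$ is the complex index of the Dirac operator on $\tilde X$, so
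\begin{equation}\label{eq:ind}
\operatorname{ind}L=\tfrac14\big(c(\s)^2-\tau(X)\big)-b^+_\ell .
\end{equation}
If $\mu(a,\phi)=(y_0,y_1,y_2)$, then the Weitzenb\"ock formula says that
\begin{equation}\label{eq:W}
\tfrac12\Delta|\phi|^2+|\nabla_A\phi|^2+\tfrac14s|\phi|^2+\tfrac14|\phi|^4
=\operatorname{Re}\langle D_A^*y_2,\phi\rangle-\tfrac12\langle\rho(y_1)\phi,\phi\rangle .
\end{equation}

\Part{3} The following local estimate converts pointwise bounds into Sobolev bounds.

\begin{lemma}\label{lem:boot}
Fix $K>0$ and $\lambda\in(0,K]$. Suppose that $|x|\le\lambda$ on a geodesic ball, and that the $L^2_4$ norm of $Lx+Q(x)$ on this ball is at most $\lambda$. Then the $L^2_5$ norm of $x$ on the concentric ball of half the radius is at most $\kappa\lambda$. Here $\kappa$ depends only on $K$, the radius, and bounds for the metric and $A_0$ on the ball.
\end{lemma}

\begin{proof}
Apply interior estimates for $L$ on a shrinking sequence of balls to bound $x$ in turn in $L^8_1$, $L^8_2$, $L^8_3\subset L^2_3$, $L^2_4$ and $L^2_5$. Each of these spaces is an algebra, as is $C^0$, so a bound for $x$ by a multiple of $\lambda$ gives one for $Q(x)$. The remaining term is controlled because $L^2_4\subset L^8_2$.
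\end{proof}

\subsection{The degree}

Let $\eta$ be a smooth, $i\ell$-valued self-dual form. The solutions of $\mu(x)=(0,\eta,0)$ form a bounded set. Indeed, \eqref{eq:W} at a maximum of $|\phi|$ bounds $|\phi|$. This bounds $|Pa|$, and thus $|a|$, since $P$ is elliptic and injective. Lemma \ref{lem:boot} does the rest. The bound is uniform when the metric, $A_0$ and $\eta$ vary in a compact family.

Suppose that $\operatorname{ind}L=0$. Choose an isomorphism $U\colon E\to F$ with $U-L$ compact. Then $U^{-1}\mu$ is a compact perturbation of the identity. Define $\deg(X,\s)$ to be the absolute value of its Leray--Schauder degree over $0$ on a large ball; see \cite{De} for this degree. A different $U$ changes only the sign. If $\operatorname{ind}L\ne0$, set $\deg(X,\s)=0$.

By homotopy invariance and the preceding bound, the degree can be computed over any value $(0,\eta,0)$. It does not depend on $A_0$, since changing $A_0$ translates $E$. Nor does it depend on the metric. To see this, identify the bundles for nearby metrics in the usual way. Then $L$ varies continuously, so one compact correction makes it invertible for all nearby metrics, and homotopy invariance applies again.

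As an example, give $S^1\times S^3$ the product metric and take $A_0$ flat. Then $L$ is invertible, and \eqref{eq:W} shows that $0$ is the only zero of $\mu$. Thus
\begin{equation}\label{eq:one}
\deg(S^1\times S^3)=1 .
\end{equation}

The next lemma is the twisted form of LeBrun's estimate; compare \cite{L1,IMN}. It uses $c^+$ for the self-dual part of the harmonic representative of a class $c$.

\begin{lemma}\label{lem:curv}
Suppose that $\deg(X,\s)\ne0$. Then every metric on $X$ obeys
\[
\int_X(s^-)^2\ge32\pi^2\,(c(\s)^+)^2 .
\]
If also $b^+_\ell>0$, then $X$ has no metric of positive scalar curvature.
\end{lemma}

\begin{proof}
The map $\mu$ has a zero. Integrating \eqref{eq:W} gives $\int|\phi|^4\le\int s^-|\phi|^2$, and therefore
\[
\int(s^-)^2\ge\int|\phi|^4=8\int|F_A^+|^2\ge32\pi^2(c(\s)^+)^2 .
\]
The equation $\mu(x)=(0,\eta,0)$ also has a solution for each $\eta$. If $s>0$ and $\eta$ is small, then \eqref{eq:W} forces $\phi=0$. Hence all small $\eta$ lie in $F^+_{A_0}+\operatorname{im}d^+$, which is impossible when $b^+_\ell>0$.
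\end{proof}

\section{The Yamabe invariant under circle sum}

This section states four propositions and derives Theorems \ref{thm:main} and \ref{thm:irr} from them. The propositions are proved in Sections \ref{sec:neck}--\ref{sec:kahler}.

\subsection{Four propositions}

The Mayer--Vietoris sequence gives
\[
H^*(X_1\circ X_2;\ell)=H^*(X_1;\ell)\oplus H^*(X_2;\ell),
\]
and the sum is orthogonal in degree $2$. In particular, a circle sum of admissible manifolds is admissible. The neck $S^1\times S^2$ has only one Real spin$^c$ structure, and it extends over $S^1\times B^3$. Therefore any structures $\s_1$ on $X_1$ and $\s_2$ on $X_2$ can be glued to give a structure $\s$ on $X_1\circ X_2$ with $c(\s)=c(\s_1)+c(\s_2)$. Every $\s$ arises in this way.

\begin{prop}\label{prop:glue}
If $X_1$ and $X_2$ are admissible, then
\[
\deg(X_1\circ X_2,\s)=\deg(X_1,\s_1)\,\deg(X_2,\s_2).
\]
\end{prop}

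This proposition is proved in Section \ref{sec:glue}.

Let $N$ be a closed, connected, oriented 4-manifold with $b_1(N)=0$. Let $N^\sharp$ denote $N\#(S^1\times S^3)$ with the double cover that is trivial over $N$ and non-trivial along $S^1$. It is admissible, and $H^2(N^\sharp;\ell)=H^2(N;\R)$. Choose a sheet over $N$. Then a Real spin$^c$ structure on $N^\sharp$ restricts to an ordinary spin$^c$ structure $\ft$ on $N$, and every $\ft$ occurs. We denote both by $\ft$. A circle sum along the $S^1$ factor, with the matching framing, gives
\begin{equation}\label{eq:N}
X\circ N^\sharp\cong X\#N .
\end{equation}

\begin{prop}\label{prop:N}
The degree of $(N^\sharp,\ft)$ is non-zero if and only if $b^+(N)=0$ and $c(\ft)^2=-b_2(N)$.
\end{prop}

This proposition is proved in Section \ref{sec:N}.

In the last two propositions, $S$ is a minimal projective surface with $b_1(S)=0$ and odd geometric genus, and $X$ is its quotient by a free anti-holomorphic involution. Note that $X$ is admissible.

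\begin{prop}\label{prop:kahler}
The manifold $X$ has $b^+_\ell>0$, and it has a Real spin$^c$ structure $\s$ with $c(\s)^2=\frac12c_1^2(S)$ and $\deg(X,\s)=2$.
\end{prop}

\begin{prop}\label{prop:metric}
$\I(X)\le16\pi^2c_1^2(S)$.
\end{prop}

These are proved in Sections \ref{sec:two} and \ref{sec:metric}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two consequences of the surgery theorems of Kobayashi \cite{K} and Petean--Yun \cite{PY}, together with that of Gromov--Lawson \cite{GL} for the positive case. They concern closed, connected 4-manifolds.
\begin{itemize}
\item[(S1)] If $M$ is the connected sum of $M_1$ and $M_2$, or a sum of them along circles, then $\I(M)\le\I(M_1)+\I(M_2)$.
\item[(S2)] If $M'$ is obtained from $M$ by surgery on a circle and $\Y(M')\le0$, then $\Y(M)\le\Y(M')$.
\end{itemize}

\begin{lemma}\label{lem:upper}
Suppose that $X$ is admissible with $b^+_\ell>0$, and that $\deg(X,\s)\neq0$ and $c(\s)^2\ge0$. If $b^+(N)=0$, then $\Y(X\#N)\le-4\pi\sqrt{2\,c(\s)^2}$.
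\end{lemma}

\begin{proof}
Surgery on a circle of infinite order in $H_1(N;\Z)$ lowers $b_1(N)$ and preserves $b^+(N)$. By (S2), we can therefore assume that $b_1(N)=0$.

Donaldson's theorem \cite{D} says that the intersection form of $N$ is diagonal. So $N$ has a spin$^c$ structure $\ft$ with $c(\ft)^2=-b_2(N)$, and its conjugate has the opposite class. By \eqref{eq:N} and Propositions \ref{prop:glue} and \ref{prop:N}, the manifold $X\#N$ has structures of non-zero degree with the two classes $c(\s)\pm c(\ft)$. Average the two resulting inequalities from Lemma \ref{lem:curv}. Every metric then obeys
\[
\int(s^-)^2\ge32\pi^2\big((c(\s)^+)^2+(c(\ft)^+)^2\big)\ge32\pi^2c(\s)^2 .
\]
The same lemma excludes positive scalar curvature. Hence the infimum in each conformal class is attained by a metric with constant $s\le0$ \cite{T}, and it equals $-(\int(s^-)^2)^{1/2}$ for that metric.
\end{proof}

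\begin{proof}[Proof of Theorem \ref{thm:main}]
The proof has three steps.

\Step{1} Let $M^\circ$ be any circle sum of all the $X_i$. By Propositions \ref{prop:glue} and \ref{prop:kahler}, it is admissible with $b^+_\ell>0$, and it has a structure $\s$ with
\begin{equation}\label{eq:s}
\deg(M^\circ,\s)=2^m\qquad\text{and}\qquad 2\,c(\s)^2=\sum_ic_1^2(S_i).
\end{equation}
Each $c_1^2(S_i)$ is non-negative, because a minimal surface with $p_g>0$ has nef canonical class. Lemma \ref{lem:upper} now gives the asserted inequality for $M^\circ\#N$.

\Step{2} The trace of a circle sum is the round handle $S^1\times[0,1]\times B^3$. Splitting $S^1$ into two arcs divides it into a 1-handle and a 2-handle. The 1-handle produces the connected sum, and the 2-handle performs surgery on a circle. Thus finitely many surgeries on circles turn $M\#N$ into a manifold of the form $M^\circ\#N$. By (S2), the inequality holds for $M\#N$.

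\Step{3} If $\Y(N)\ge0$, then $\I(N)=0$. So (S1) and Proposition \ref{prop:metric} give $\I(M\#N)\le16\pi^2\sum_ic_1^2(S_i)$. This is the reverse inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:irr}}\label{sec:irr}

Let $M$ be the circle sum. Each $X_i$ has fundamental group $\Z/2$, generated by any odd circle, and deleting a circle from a 4-manifold does not change the fundamental group. So $\pi_1(M)=\Z/2$ by van Kampen's theorem.

Suppose that $M=M'\#N$. One summand is simply connected, say $N$. Then $M'$ is an admissible twisted manifold, and $M=M'\circ N^\sharp$. The structure $\s$ in \eqref{eq:s} is glued from some $\s'$ on $M'$ and $\ft$ on $N^\sharp$. Both have non-zero degree by Proposition \ref{prop:glue}. Proposition \ref{prop:N} then says that $b^+(N)=0$ and $c(\ft)^2=-b_2(N)$. Hence $c(\s')^2=c(\s)^2+b_2(N)$.

Lemma \ref{lem:upper}, applied to $M'$ and $N$, gives $\I(M)\ge32\pi^2(c(\s)^2+b_2(N))$. Meanwhile $\I(M)=32\pi^2c(\s)^2$ by Theorem \ref{thm:main}. Thus $b_2(N)=0$, and $N$ is a homotopy sphere. \qed

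\section{Properties of approximate solutions on long necks}\label{sec:neck}

This section proves the estimate that underlies Propositions \ref{prop:glue} and \ref{prop:N}. Section \ref{sec:setting} describes the setting, Section \ref{sec:lin} treats the operator $P$, and Section \ref{sec:nonlin} treats the map $\mu$.

\subsection{The setting}\label{sec:setting}

Let $Z_T$ be a finite disjoint union of admissible twisted manifolds that is built from fixed compact pieces joined by necks $[-T,T]\times Y$. The coordinate on $[-T,T]$ is $t$. There are two cases:
\begin{itemize}
\item[(a)] $Y=S^1\times S^2$ with its connected double cover.
\item[(b)] $Y=S^3$, and each neck cuts off a piece over which the cover is trivial.
\end{itemize}
In case (b), \emph{all 1-forms $a$ in this section are assumed to obey $d^*a=0$.}

The necks have product metrics with unit round spheres, so $s\ge2$ on them. The Real spin$^c$ structure and $A_0$ are translation invariant on the necks, and $A_0$ is flat there. This can be arranged because $H^2(Y;\ell)=0$. Off the necks, none of the data depends on $T$.

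On $\R\times Y$, the equation $Pa=0$ has the form $\partial_ta+Ba=0$. Here $B$ is a self-adjoint elliptic operator on $Y$ with kernel $H^0(Y;\ell)\oplus H^1(Y;\ell)$. Fix $\delta\in(0,\frac14]$ smaller than the absolute value of each non-zero eigenvalue of $B$. Define a weight by
\[
w=\frac{\cosh\delta T}{\cosh\delta t}\ \text{ on the necks},\qquad w=1\ \text{ elsewhere}.
\]
Then $w\ge1$, and on the necks $|\partial_t\log w|\le\delta$ and $w\ge\frac12e^{\delta(T-|t|)}$. Set
\[
\|x\|_k=\sup_p\ w(p)\,\|x\|_{L^2_k(B_p)},
\]
where $B_p$ is the ball about $p$ of a fixed small radius. For each $T$, this norm is equivalent to the $L^2_k$ norm. The Sobolev embedding theorem bounds $x$ and its derivatives through order $k-3$ by $c_0w^{-1}\|x\|_k$.

\subsection{The operator $P$}\label{sec:lin}

\begin{lemma}\label{lem:lin}
There exists $\kappa>1$ with the following property: If $T\ge\kappa$, then $\sup w|a|\le\kappa\sup w|Pa|$.
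\end{lemma}

\begin{proof}
If not, there are $T_n\to\infty$ and 1-forms $a_n$ with $\sup w|a_n|=1$ and $\sup w|Pa_n|\to0$. Let $p_n$ be a point where $w|a_n|=1$. After passing to a subsequence, one of the next two steps applies. In both, the limits exist in $C^0_{\rm loc}$ by interior $L^8_1$ estimates.

\Step{1} Suppose that $p_n$ stays a bounded distance from one of the compact pieces, $W$. Then a subsequence converges on $W$ with infinite cylinders attached. The limit $a$ is non-zero, obeys $Pa=0$, and decays exponentially along with its derivatives. Stokes' theorem gives $\int da\wedge da=0$, so $d^+a=0$ implies $da=0$.

The Mayer--Vietoris sequence shows that $H^1(W;\ell)=0$, since $H^1(Z_T;\ell)$ and $H^1(Y;\ell)$ vanish. So $a=df$, and $f$ is bounded because $a$ decays exponentially. Now $d^*a=0$ and an integration by parts give $a=0$. This is a contradiction.

\Step{2} Suppose that $p_n$ lies in a neck and its distance from the ends tends to infinity. Translate $p_n$ to $t=0$. A subsequence of the forms $w(p_n)a_n$ converges on $\R\times Y$ to a non-zero $a$ with $Pa=0$ and $|a|\le e^{\delta|t|}$. Expand $a$ in eigenvectors of $B$. By the choice of $\delta$, it is a constant element of the kernel of $B$.

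In case (a) this kernel is zero. In case (b), $a$ is a constant multiple of $dt$. But $d^*a_n=0$, and each sphere in the neck bounds a region where $\ell$ is trivial. So $*a_n$ has integral zero on these spheres, and the multiple is zero. Either way there is a contradiction.
\end{proof}

\subsection{The map $\mu$}\label{sec:nonlin}

\begin{lemma}\label{lem:key}
There exists $\kappa>1$ with the following property: If $T\ge\kappa$ and $x=(a,\phi)$ obeys $(1+\|x\|_5)\,\|\mu(x)\|_4\le1$, then $\|x\|_5\le\kappa$.
\end{lemma}

\begin{proof}
The proof has two steps. Write $\mu(x)=(y_0,y_1,y_2)$ and $f=|\phi|^2$.

\Step{1} The hypothesis gives $|y_0|+|y_1|\le c_0w^{-1}$. It also gives
\[
|D_A^*y_2|\le c_0(1+|a|)\,w^{-1}\|\mu(x)\|_4\le c_0w^{-1}.
\]
The right side of \eqref{eq:W} is therefore at most
\[
c_0w^{-1}(f^{1/2}+f)\le\tfrac14f+\tfrac18f^2+c_0w^{-2}.
\]
It follows that
\begin{equation}\label{eq:f}
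\Delta f+\tfrac12(s-1)f+\tfrac14f^2\le c_0w^{-2}.
\end{equation}
At a maximum of $f$, this gives $f\le c_0$.

On a neck, \eqref{eq:f} implies that $\Delta f+\frac12f\le c_0w^{-2}$. Meanwhile $\partial_t^2w^{-2}\le4\delta^2w^{-2}$, so $\Delta w^{-2}+\frac12w^{-2}\ge\frac14w^{-2}$. As $w=1$ at the ends of the neck, the maximum principle gives $f\le c_0w^{-2}$ there. Thus $|\phi|\le c_0w^{-1}$ on all of $Z_T$.

\Step{2} The curvature of $A_0$ vanishes on the necks. So Step 1 bounds the norm of $Pa=(y_0,\,y_1+q(\phi)-F^+_{A_0})$ by $c_0w^{-1}$, and Lemma \ref{lem:lin} gives $|a|\le c_0w^{-1}$. Now apply Lemma \ref{lem:boot} near each point $p$, with $\lambda=c_0w(p)^{-1}$.
\end{proof}

A linear variant is also needed. Let $S^4_T$ be the neck $[-T,T]\times S^3$ capped by two balls with $s\ge2$. Its Dirac operator $D$ is invertible, and
\begin{equation}\label{eq:S4}
\|\psi\|_5\le c_0\|D\psi\|_4 .
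\end{equation}
Indeed, if $\|D\psi\|_4=1$, then $f=|\psi|^2$ obeys $\Delta f+\frac12f\le c_0w^{-2}$ everywhere. The argument of Step 1 gives $|\psi|\le c_0w^{-1}$, and interior estimates give \eqref{eq:S4}.

\section{Exchanging the ends of the necks}

The two proofs in this section identify spaces of sections over different manifolds by a slow rotation among parallel necks. This device is due to Bauer \cite{B}.

\subsection{Proof of Proposition \ref{prop:glue}}\label{sec:glue}

The proof has four steps.

\Step{1} Let $W_1$ be the complement in $X_1$ of the tubular neighborhood of the chosen circle, and let $V_2$ be the corresponding complement in $X_2$. Let $W_2$, $W_3$, $V_1$ and $V_3$ be copies of $S^1\times B^3$. Use three identical necks $[-T,T]\times S^1\times S^2$, with identical bundles and connections, to build two manifolds. In $Z_T$, the $j$-th neck joins $W_j$ to $V_j$. In $Z_T'$, it joins $W_j$ to $V_{j+1}$, with indices taken mod $3$. Thus
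\[
Z_T=X_1\sqcup X_2\sqcup(S^1\times S^3),\qquad Z'_T=(X_1\circ X_2)\sqcup(S^1\times S^3)\sqcup(S^1\times S^3).
\]
Let $\mu$ and $\mu'$ be the respective versions of \eqref{eq:mu}, with linear parts $L$ and $L'$.

\Step{2} Fix a smooth path $r\colon\R\to SO(3)$ that is the identity on $(-\infty,-\frac12]$ and is the cyclic permutation $(v_j)\mapsto(v_{j+1})$ on $[\frac12,\infty)$. A section $x$ over $Z_T$ restricts to a triple $(x_1,x_2,x_3)$ on the necks. Let $Rx$ be the section over $Z_T'$ that equals $x$ on the six compact pieces, and equals $\sum_kr_{jk}(t/T)\,x_k$ on the $j$-th neck.

This defines isomorphisms $R$ of both the domains and the targets. The norms of $R$ and $R^{-1}$ are at most $c_0$. The operator $R^{-1}L'R-L$ has order zero, and its coefficients and their derivatives are bounded by $c_0T^{-1}$. It is compact, so $L$ and $L'$ have the same index. If this index is not zero, then both sides of the asserted formula vanish. Assume from now on that it is zero.

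The constant terms of $\mu$ and $R^{-1}\mu'R$ agree. Their quadratic terms differ only where $|t|\le T/2$, and there $w\ge\frac12e^{\delta T/2}$. Hence
\begin{equation}\label{eq:close}
\|R^{-1}\mu'(Rx)-\mu(x)\|_4\le c_0\big(T^{-1}\|x\|_5+e^{-\delta T/2}\|x\|_5^2\big).
\end{equation}

\Step{3} Let $\kappa$ be a constant for which Lemma \ref{lem:key} holds on both $Z_T$ and $Z'_T$. Fix $\varrho>\kappa$, independent of $T$, such that $\|Rx\|_5\ge\varrho$ implies $\|x\|_5>\kappa$. Let $\Omega$ be the set where $\|Rx\|_5<\varrho$. By Lemma \ref{lem:key}, it contains all zeros of $\mu$ and of $\mu'R$.

On $\partial\Omega$ we have $\kappa<\|x\|_5\le c_0\varrho$. So the same lemma gives $\|\mu(x)\|_4>(1+c_0\varrho)^{-1}$ there. When $T$ is large, this exceeds the right side of \eqref{eq:close}. The linear homotopy from $\mu$ to $R^{-1}\mu'R$ then has no zeros on $\partial\Omega$. Therefore $\mu$ and $\mu'$ have the same degree up to sign.

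\Step{4} Each of $\mu$ and $\mu'$ is a product of three maps, one for each component. If all three have index zero, then the degree of the product is the product of the degrees. Otherwise one factor has negative index, and its image is meagre by the Sard--Smale theorem. The product then has degree zero, since a map of non-zero degree covers a neighborhood of $0$. This agrees with our convention for factors of non-zero index. The proposition now follows from Step 3 and \eqref{eq:one}. \qed

\subsection{Proof of Proposition \ref{prop:N}}\label{sec:N}

Let $k=\frac18(c(\ft)^2-\tau(N))$ be the complex index of the Dirac operator on $N$. By \eqref{eq:ind}, the index of $L$ on $N^\sharp$ is $2k-b^+(N)$. The condition in the proposition says that $k=b^+(N)=0$. Part 1 shows that it is sufficient, and Part 2 that it is necessary. Related formulas for sums with an untwisted manifold appear in \cite{N2,Wu}.

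\Part{1} Suppose that $k=b^+(N)=0$. Then $P$ is an isomorphism, and $A_0$ can be chosen with $F^+_{A_0}=0$. Set $G(\phi)=P^{-1}(0,q(\phi))$. For $u\in[0,1]$, consider the two homotopies
\begin{align*}
(a,\phi)&\mapsto\big(P(a-G(\phi)),\ D_{A_0}\phi+\rho\big((1-u)a+uG(\phi)\big)\phi\big),\\
(a,\phi)&\mapsto\big(P(a-(1-u)G(\phi)),\ D_{A_0}\phi+\rho(G(\phi))\phi\big).
\end{align*}
The first starts at $\mu$ and has the same zeros throughout. The second starts where the first ends, and its zeros are the pairs $((1-u)a,\phi)$ with $\mu(a,\phi)=0$. So all of the zeros lie in one bounded set. Since $G(-\phi)=G(\phi)$, the final map is odd under $(a,\phi)\mapsto(-a,-\phi)$. Its degree is odd by Borsuk's theorem \cite{De}.

\Part{2} Suppose that $2k=b^+(N)>0$. Three steps show that the degree vanishes.

\Step{1} Insert a neck $[-T,T]\times S^3$ in $N^\sharp$, with $N$ at its negative end. This is case (b) of Section \ref{sec:setting}. Replace $\mu$ by its product $\hat\mu$ with the Dirac operator of $S^4_T$. This does not change the absolute value of the degree.

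Exchanging the positive ends of the two necks turns $N^\sharp\sqcup S^4_T$ into $N\sqcup H$, with $H=S^1\times S^3$. Define $R$ on spinors as in Section \ref{sec:glue}, now using a path in $SO(2)$ from the identity to the rotation by $\pi/2$. This introduces a sign on one of the compact pieces. The sign is harmless, because $q$ is even and the Dirac equation is linear in the spinor. Let $R$ be the identity on forms, which remain forms on $N^\sharp$.

Let $\chi_-$ be a cutoff that is $1$ on the side of $N^\sharp$ where $t\le-T/2$ and is $0$ where $t\ge1-T/2$. Define $\chi_+$ symmetrically. For spinors $\phi_N$ on $N$ and $\phi_H$ on $H$, set
\begin{multline*}
\mu'(a,\phi_N,\phi_H)=\big(d^*a,\ F^+_{A_0}+2d^+a-\chi_-q(\phi_N)-\chi_+q(\phi_H),\\
D_{A_0}\phi_N+\chi_-\rho(a)\phi_N,\ D_{A_0}\phi_H+\chi_+\rho(a)\phi_H\big).
\end{multline*}

\Step{2} The maps $\hat\mu$ and $R^{-1}\mu'R$ differ only where $|t|\le T/2$, and they obey \eqref{eq:close} for the same reasons as before. Both have first component $d^*a$. So each zero of the linear homotopy between them has $d^*a=0$, and Lemma \ref{lem:key} and \eqref{eq:S4} are available there. Step 3 of Section \ref{sec:glue} now shows that, for large $T$, the degree of $\hat\mu$ equals up to sign that of $\mu'$ on a ball $\Omega'=\{\|\cdot\|_5<\varrho\}$. Moreover, $\mu'$ is bounded away from zero on $\partial\Omega'$.

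\Step{3} The spinor bundles of $N$ are complex. Multiplying their sections by unit complex numbers preserves $\Omega'$ and commutes with $\mu'$. Write $\mu'=L'+C$ with $L'$ its linear part and $C$ compact. Choose a finite dimensional, invariant subspace $F_0$ of the target that spans the cokernel of $L'$ and nearly contains $C(\Omega')$. Replace $C$ by its orthogonal projection to $F_0$, and set $E_0=(L')^{-1}(F_0)$.

Up to sign, the degree is now that of a circle equivariant map between the unit spheres of $E_0$ and $F_0$. Suspend this to a map $h$ between their one-point compactifications. The spaces $E_0$ and $F_0$ have the same dimension, but the dimensions of their fixed subspaces differ by $2k\neq0$.

In Borel cohomology, $h$ pulls back the Thom class of $F_0$ to $\deg(h)$ times that of $E_0$. Restrict this identity to the fixed spheres. The pull-back becomes zero, since these spheres have different dimensions. The Thom class of $E_0$ restricts to a class of infinite order. Thus $\deg(h)=0$. \qed

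\section{Real surfaces without real points}\label{sec:kahler}

Let $S$, $\sigma$ and $X=S/\sigma$ be as in Propositions \ref{prop:kahler} and \ref{prop:metric}. If $\omega$ is a K\"ahler form, then so is $-\sigma^*\omega$. Adding the two, we can fix a K\"ahler form $\omega_0$ in an ample class with $\sigma^*\omega_0=-\omega_0$. Its metric descends to $X$.

\subsection{Proof of Proposition \ref{prop:kahler}}\label{sec:two}

The solutions are counted as in \cite{N3}, and the sign rule in Step 4 is the orientability criterion of \cite{N2}. We give the details in terms of the degree.

\Step{1} The canonical spin$^c$ structure of $S$ has $\mathbb S^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $\mathbb S^-=\Lambda^{0,1}$. The involution $\phi\mapsto\overline{\sigma^*\phi}$ makes it a Real structure $\s$ with $c(\s)^2=\frac12c_1^2(S)$. The Dirac operator has index $1+p_g$. Since $\sigma^*$ negates $\omega_0$ and exchanges $H^{2,0}$ with $H^{0,2}$, also $b^+_\ell=1+p_g$. So $\operatorname{ind}L=0$.

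Take $A_0$ to be the Chern connection and $\phi_0=(1,0)$. We compute the degree over the value $\mu(0,\phi_0)$, which has the form $(0,\eta,0)$. Write $\phi=(\alpha,\beta)$, and let $\Lambda$ denote contraction with $\omega_0$. The equation $\mu(a,\phi)=\mu(0,\phi_0)$ reads as follows on $S$; see \cite[Chapter 7]{Mo}:
\begin{equation}\label{eq:K}
\begin{gathered}
d^*a=0,\qquad \db_a\alpha+\db_a^*\beta=0,\\
(da)^{0,2}=\tfrac14\bar\alpha\beta,\qquad i\Lambda\,da=\tfrac14(1-|\alpha|^2+|\beta|^2).
\end{gathered}
\end{equation}

\Step{2} Applying $\db_a$ to the Dirac equation gives $\frac14|\alpha|^2\beta+\db_a\db_a^*\beta=0$. Pair this with $\beta$ and integrate to see that $\bar\alpha\beta=0$ and $\db_a^*\beta=0$. Thus $\db_a$ is integrable and $\alpha$ is holomorphic. The function $\Lambda\,da$ has integral zero, so $\alpha$ is not identically zero. Hence $\beta=0$ and $\int(1-|\alpha|^2)=0$. The K\"ahler identities now give
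\[
\int|\nabla_a\alpha|^2=\int(i\Lambda\,da)\,|\alpha|^2=-\tfrac14\int(1-|\alpha|^2)^2 .
\]
So $|\alpha|=1$ and $a=-\alpha^{-1}d\alpha$. This form is closed and coclosed, and so it is zero. Therefore $\alpha$ is a constant, and it is real because $\phi$ is fixed by the involution. The only solutions are $x_\pm=(0,\pm\phi_0)$.

\Step{3} An element $(b,u,v)$ of the kernel of the linearization of \eqref{eq:K} at $x_+$ obeys
\[
d^*b=0,\quad \db u+b^{0,1}+\db^*v=0,\quad \db b^{0,1}=\tfrac14v,\quad i\Lambda\,db=-\tfrac12\operatorname{Re}u .
\]
Apply $\db$ to the second equation to get $\frac14v+\db\db^*v=0$, whence $v=0$. Write $u=f+ih$ with $f$ and $h$ real. Then $b=(\partial-\db)f-i\,dh$, and $i\Lambda\,db=\Delta f$. The last equation forces $f=0$, and the first makes $h$ constant. But $\sigma^*h=-h$, so $h=0$. Since the index is zero, the derivative $U_+$ of $\mu$ at $x_+$ is an isomorphism.

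\Step{4} Let $\epsilon$ denote the involution of $E$, and also that of $F$, that negates the spinor. It commutes with $\mu$ and with $L$. The derivative of $\mu$ at $x_-$ is thus $\epsilon U_+\epsilon$. The ratio of the local degrees at $x_-$ and $x_+$ is therefore the Leray--Schauder degree of the linear map $U^{-1}\epsilon U\epsilon$ for $U=U_+$.

This number is the same for every isomorphism $U$ with $U-L$ compact. Indeed, replacing $U$ by $Ug$ multiplies it by $\deg(g^{-1})\deg(\epsilon g\epsilon)=1$. Choose $\epsilon$-invariant complements to the kernel and to the image of $L$. Take $U$ to equal $L$ on the first complement and to map the kernel isomorphically onto the second. The number is then the product of the determinants of $\epsilon$ on the kernel and the cokernel of $L$. This is $(-1)^{\operatorname{ind}D_{A_0}}=(-1)^{1+p_g}=1$. The two solutions count with the same sign, and so $\deg(X,\s)=2$. \qed

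\subsection{Proof of Proposition \ref{prop:metric}}\label{sec:metric}

The metrics come from a standard continuity path; see for example \cite{WY}. The canonical class $K$ is nef, so $2\pi K+\varepsilon[\omega_0]$ is a K\"ahler class for each $\varepsilon>0$. By the theorem of Aubin and Yau \cite{A,Y}, there is a unique K\"ahler form $\omega_\varepsilon$ with
\[
\operatorname{Ric}(\omega_\varepsilon)=-\omega_\varepsilon+\varepsilon\omega_0 .
\]
The form $-\sigma^*\omega_\varepsilon$ solves the same equation, and so it equals $\omega_\varepsilon$. Thus the metric descends to $X$. Its scalar curvature is at least $-4$, and its volume on $X$ is $\frac14(2\pi K+\varepsilon[\omega_0])^2$. Therefore
\[
\limsup_{\varepsilon\to0}\int_X(s^-)^2\le16\pi^2c_1^2(S).
\]
For any metric $g$ and any positive function $u$, the normalized total scalar curvature of $u^2g$ is
\[
\Big(\int u^4\Big)^{-1/2}\int\big(6|du|^2+su^2\big)\ \ge\ -\Big(\int(s^-)^2\Big)^{1/2}.
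\]
Hence $\I(X)\le\int_X(s^-)^2$ for every metric, and the proposition follows. \qed

\end{document}
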